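# Near-optimal multi-sourcing and lost-sales inventory control under arbitrary demand processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inventory systems with several suppliers, or with lost sales and a positive lead time, are hard to optimize because the state must record every order in transit. The known performance guarantees for these systems assume that demands are independent or follow a special time-series model. Real demand is seasonal and correlated, and is accompanied by forecasts that change over time. No approximation guarantee appears to be known at that level of generality.

We give an approximation scheme that places no restriction on the dependence between demands. For any fixed service level and any $\epsilon>0$, it computes a policy whose expected cost is within a factor $1+\epsilon$ of optimal, up to an inverse-polynomial additive term, in time quasi-polynomial in the horizon. The bound is uniform in the number of suppliers, their lead times and their prices, and the demand process is accessed only through a simulator. The additive term can be dropped whenever some demand is not perfectly predictable. The same result holds for lost sales. The proof combines dyadic coordinates for cumulative supply, a last-passage description of the inventory, a primal-dual procedure that repairs infeasible plans, and multiplicative weights.

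## 1. Introduction

A firm can usually buy the same product in several ways, paying more for faster delivery. Allon and Van Mieghem (2010) describe a manufacturer that combines cheap production in China with responsive production in Mexico. The fast source is valuable because demand may change while slow orders are in transit. A model of such a decision should therefore allow for seasons, trends, changing market conditions and revised forecasts.

Even with independent and identically distributed (i.i.d.) demand, the problem is difficult. Two order-up-to levels are optimal when there are two suppliers whose lead times differ by one period (Fukuda 1964). This structure is lost when the difference is larger (Whittemore and Saunders 1977) or when a third supplier is added (Feng et al. 2006). The dynamic program must then track the whole pipeline, and its size is exponential in the lead time. The lost-sales model has the same difficulty (Karlin and Scarf 1958) and is closely related to dual sourcing (Sheopuri et al. 2010). Dependent demand adds the history of demands and forecasts to the state.

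For i.i.d. demand, much is now known about simple policies. Goldberg et al. (2016) proved that constant orders are asymptotically optimal for lost sales as the lead time grows. Xin and Goldberg (2018) proved the same for Tailored Base-Surge (TBS) policies in dual sourcing. Xin (2022) and Tong and Xu (2026) obtained asymptotic constant-factor guarantees for Poisson demand. Most recently, Hu (2026) showed that the better of a capped base-surge policy and a dual-index policy has long-run average cost within a factor $e/(e-1)$ of optimal, for all lead times and costs. These results use independence in an essential way. For instance, if demand is seasonal and known in advance, the optimal policy buys exactly the demand from the slow source, and a constant order cannot match it however long the lead time is.

For dependent demand, Levi et al. (2007) gave a 2-approximation with one supplier and backlogging. Levi et al. (2008) extended it to lost sales for independent demands and for certain autoregressive models. A separate line of work solves stochastic control problems with general dependence by recursive simulation (Chen and Goldberg 2018, Cetin et al. 2025, Zhang and Jaillet 2025). For horizon $T$, the general methods in the last two papers have an additive error of order $\epsilon T$, measured on the scale of the data. This gives no relative guarantee here, because the optimal cost reflects only the unpredictable part of demand and may be tiny compared with the volume.

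Xin and Goldberg (2018) closed their paper by asking how much computation is needed for a given performance guarantee, and by pointing to models with dependent demand. We are aware of no approximation guarantee for dual sourcing, or for lost sales with a lead time, that holds under general dependence.

### 1.1. Our contributions

We prove that both problems admit an approximation scheme for every demand process with finite second moments. Any number of suppliers is allowed. For a fixed ratio of shortage cost to holding cost and a fixed accuracy, the work is $\exp((\log T)^{O(1)})$. It does not otherwise depend on the lead times, the prices or the dimension of the information process.

The result has limits. The running time is quasi-polynomial rather than polynomial, its exponent grows with the cost ratio just mentioned, and the horizon is finite. It is a statement about complexity, and we do not propose the algorithm for practical use.

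The main obstacle is that stock cannot be returned. One unit too many may be held for the rest of the horizon, so the derivatives of the cost can be far larger than the prices that determine the optimal value. We overcome this with a linear program that has two properties. First, a policy of cost $C$ is represented by a point of weighted $\ell_1$ norm at most $C$ times a polylogarithmic factor. Second, an infeasible point can be repaired by delaying or cancelling orders, and the repair comes with dual multipliers that are bounded in the dual norm. Together these properties make a first-order method converge in polylogarithmically many rounds.

Several ingredients are borrowed:

- Turning a crude dual approximation into a $(1+\epsilon)$-approximation follows work on transshipment by Sherman (2017) and Zuzic (2021).
- The doubling procedure in Section 3.4 adapts parallel primal-dual covering algorithms (Khuller et al. 1994, Kuhn et al. 2006).
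- The multiplicative update is that of Cesa-Bianchi et al. (2007).
- Inequality (7) is a form of the last-passage formula for queues in series (cf. Glynn and Whitt 1991).
- Evaluating an iterative method by recursive simulation is the approach of Chen and Goldberg (2018), Cetin et al. (2025) and Zhang and Jaillet (2025).

We prove every statement that we use.

### 1.2. Outline of paper

Section 2 defines the two models and states the main result. Section 3 contains the proof, and Section 4 discusses open problems. Three routine lemmas are proved in the technical appendix, Section 5.

## 2. Model description, problem statement and assumptions

There are $T\ge 2$ periods. Information is described by random elements $\zeta_1,\dots,\zeta_{T+1}$ of standard Borel spaces, which are not affected by ordering decisions. At the start of period $t$ the firm knows $\mathcal F_t=\sigma(\zeta_1,\dots,\zeta_t)$. The demand $D_t$ of period $t$ is $\mathcal F_{t+1}$-measurable. The $\zeta_t$ may contain forecasts, advance orders or any other signals, and their joint law is arbitrary.

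Let $S_t$ be the demand of periods $1,\dots,t$, minus the initial net inventory, minus the part of the initial pipeline delivered by period $t$. Set $S_0=0$. We assume that a number $M$ is known with
$$\mathbb E\big[\max_t S_t^2\big]\le M^2 .$$

We also assume access to a *simulator*. Given $t$ and $(\zeta_1,\dots,\zeta_t)$, it returns an independent draw of the whole path, together with $S$, from the conditional law. A simulator call and an arithmetic operation or comparison each count as one unit of work.

There are $n$ suppliers, with integer lead times $0\le L_1<\dots<L_n<T$ and unit prices $c_1>\dots>c_n=0$. As in Xin and Goldberg (2018), prices are measured relative to the cheapest one. The unavoidable purchase cost therefore does not dilute the relative guarantee.

An order placed with supplier $j$ in period $t-L_j$ arrives before the demand of period $t$. Put $\mathcal G^j_t=\mathcal F_{\max(1,\,t-L_j)}$, and note that $\mathcal G^1_t\supseteq\dots\supseteq\mathcal G^n_t$. A *policy* $\pi$ specifies the cumulative quantities $Q^j_t$ received from supplier $j$ by period $t$. Each $Q^j$ is nondecreasing, $Q^j_t=0$ for $t\le L_j$, and $Q^j_t$ is $\mathcal G^j_t$-measurable. Policies may also use independent randomization.

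Let $h>0$ be the holding cost and $b>0$ the shortage cost, and let $G(y)=hy^++by^-$.

**Backlog model.** The net inventory is $I_t=\sum_jQ^j_t-S_t$, and
$$C(\pi)=\mathbb E\Big[\sum_{t=1}^T G(I_t)+\sum_j c_jQ^j_T\Big].\tag{1}$$
The case $n=2$ is dual sourcing.

**Lost-sales model.** The cumulative lost demand and the inventory are
$$\Lambda_t=\max_{0\le s\le t}\Big(S_s-\sum_jQ^j_s\Big),\qquad I_t=\sum_jQ^j_t+\Lambda_t-S_t ,$$
and
$$C(\pi)=\mathbb E\Big[h\sum_{t=1}^T I_t+b\Lambda_T+\sum_j c_jQ^j_T\Big].\tag{2}$$
The case $n=1$ is the classical lost-sales problem.

In both models the realized cost is a convex function of the orders. We write $\mathrm{OPT}=\inf_\pi C(\pi)$ and
$$\beta=\frac{\max(b,h)}{\min(b,h)}.$$
Fixing the service level $b/(b+h)$ fixes $\beta$.

### 2.1. Main result

**Theorem 1.** *In either model, for all $\epsilon,\delta\in(0,\tfrac12]$, there is a randomized policy $\pi$ with*
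$$C(\pi)\le(1+\epsilon)\,\mathrm{OPT}+\delta M\max(b,h),$$
*each of whose orders can be computed from the observed history with work at most*
$$\exp\Big(\big(\beta\,\epsilon^{-1}\log(T/\delta)\big)^{O(1)}\Big).$$
*The constant in the exponent is absolute.*

The additive term accounts for events that are too rare to be seen in simulation. A mild condition removes it.

**Corollary 1.** *Suppose that $\mathbb E\big|D_t-\mathbb E[D_t\mid\mathcal F_t]\big|\ge\sigma$ for some $t$ and some known $\sigma>0$. Then there is a policy with $C(\pi)\le(1+\epsilon)\mathrm{OPT}$ whose orders can be computed with work $\exp\big((\beta\epsilon^{-1}\log(2TM/\sigma))^{O(1)}\big)$.*

*Proof.* Under a deterministic policy, the net stock $Y$ available in period $t$ is $\mathcal F_t$-measurable. That period costs at least $\min(b,h)|Y-D_t|$. By the triangle inequality and Jensen's inequality, $\sigma\le2\,\mathbb E|Y-D_t|$. Hence $\mathrm{OPT}\ge\sigma\min(b,h)/2$. Apply Theorem 1 with accuracy $\epsilon/2$ and $\delta=\epsilon\sigma/(4\beta M)$. ∎

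## 3. Proof of Theorem 1

We first construct a policy that uses exact conditional expectations. Section 3.2 sets up the linear program. Sections 3.3 and 3.4 turn any point of it, feasible or not, into a policy and a set of multipliers. Section 3.5 uses the multipliers to improve the point. The construction nests only polylogarithmically many conditional expectations, which Section 3.6 replaces by simulation.

Relations between random variables hold almost surely. We call a quantity *polylogarithmic* if it is at most $(\beta\epsilon^{-1}\log(T/\delta))^{O(1)}$.

### 3.1. Preliminary reductions

**Lemma 1.** *It suffices to prove Theorem 1, with additive term $O(\delta)$, for instances with the following properties.*

1. *$\max(b,h)=1$, and $S$ is an $\mathcal F_{T+1}$-measurable vector with $|S_t|\le1$ for all $t$.*
2. *$n=O(\epsilon^{-1}\log(T/\delta))$, and every positive price lies in $[\delta/T,\,T]$. In the lost-sales model every price is less than $b$.*

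*For such instances, $\mathrm{OPT}$ is the infimum over deterministic policies with $Q^j_T\le1$ for all $j$.*

We assume these properties from now on. To treat the two models together, we regard lost sales as an additional, fictitious supplier. In the lost-sales model we number the real suppliers $2,\dots,n$ and set
$$Q^1=\Lambda,\qquad c_1=b,\qquad \mathcal G^1_t=\mathcal F_{T+1}.$$
In the backlog model all suppliers are real. In both models we then have $I=\sum_jQ^j-S$, the cost is given by (1), and $c_1>\dots>c_n=0$.

Define the cumulative supply from supplier $j$ and all slower ones by
$$X^j=Q^j+\dots+Q^n,\qquad X^{n+1}=0 .$$
For a real supplier $j$, the variable $X^j_t$ is $\mathcal G^j_t$-measurable and vanishes for $t\le L_j$.

### 3.2. A linear program in dyadic coordinates

Let $m=\lceil\log_2T\rceil$. Let $\mathcal J$ be the family of dyadic intervals $J=\{(r-1)2^l+1,\dots,r2^l\}\subseteq[1,2^m]$ whose first element $s_J$ is at most $T$.

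Extend any sequence $y=(y_1,\dots,y_T)$ by $y_t=0$ for $t\le0$, and define
$$\mu_J(y)=\frac1{|J|}\sum_{t=s_J-|J|+1}^{s_J}y_t,\qquad \kappa_J(y)=\mu_J(y)-\mu_{J^+}(y).$$
Here $J^+$ is the dyadic parent of $J$, and $\mu_{J^+}=0$ when $J=[1,2^m]$. The averages look backward, so $\kappa_J(y)$ depends only on $y_1,\dots,y_{s_J}$.

**Lemma 2.**

1. *$y_t=\sum_{J\ni t}\kappa_J(y)$ for $1\le t\le T$.*
2. *$\sum_J|J|\,|\kappa_J(y)|\le2(m+1)\sum_t|y_t|$.*
3. *If $y$ is nonnegative and nondecreasing, then $\sum_J|\kappa_J(y)|\le3(m+1)\,y_T$.*

**Variables.** Each variable $z_e$ of the program has a σ-field $\mathcal A_e$ and a weight $\omega_e>0$, listed below. We put $c_0=\infty$.

| Variable | Range of indices | σ-field | Weight |
|---|---|---|---|
| $\alpha^{j,+}_J,\ \alpha^{j,-}_J$ | $j$ real, $J\in\mathcal J$, $s_J>L_j$ | $\mathcal G^j_{s_J}$ | $\min(\lvert J\rvert,c_{j-1})$ |
| $o_t$ (overage) | $1\le t\le T$ | $\mathcal F_{T+1}$ | $1$ |
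| $d_t$ (deficit) | $1\le t\le T$, backlog model only | $\mathcal F_{T+1}$ | $1$ |
| $v^j$ (purchases) | $j<n$ | $\mathcal F_{T+1}$ | $c_j$ |

A *plan* is a family $z=(z_e)$ in which each $z_e$ is $\mathcal A_e$-measurable with values in $[0,Z]$, where $Z=n+2$.

A plan defines a tentative version of $X^j$ for each real supplier $j$:
$$x^j_t=\sum_{J\ni t,\ s_J>L_j}\Big(\mathbb E\big[\kappa_J(S)\mid\mathcal G^j_{s_J}\big]+\alpha^{j,+}_J-\alpha^{j,-}_J\Big).\tag{3}$$
This variable is $\mathcal G^j_t$-measurable and vanishes for $t\le L_j$. In the lost-sales model we set $x^1=S$. In both models we set $x^{n+1}=0$ and $q^j=x^j-x^{j+1}$. The tentative cumulative orders $q^j$ need not be monotone.

**Objective and constraints.** The objective is
$$\ell(z)=\sum_t(h\,o_t+b\,d_t)+\sum_{j<n}c_jv^j ,$$
with the terms $d_t$ omitted under lost sales. There are three families of constraints, each with $1\le t\le T$:
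$$
\begin{aligned}
&\text{(H)} && \textstyle\sum_{j=1}^n q^j_{u_j}-S_t-o_t\le0 && \text{for all } 0\le u_1\le\dots\le u_n\le t;\\
&\text{(B)} && S_t-x^1_t-d_t\le0 && \text{in the backlog model only};\\
&\text{(P)} && q^j_t-v^j\le0 && \text{for all } j<n.
\end{aligned}
$$
With $u_0=0$, the sum in (H) can be rewritten as
$$\sum_jq^j_{u_j}=\sum_j\big(x^j_{u_j}-x^j_{u_{j-1}}\big).\tag{4}$$

We index the constraints by $k\in\mathcal K$ and write them as $g_k(z)\le0$. Then
$$g_k(z)=g_k(0)+\sum_eA_{ke}z_e$$
with deterministic coefficients $A_{ke}\in\{-1,0,1\}$. We have $\log|\mathcal K|=O(n\log T)$. Since $|x^j_t|\le(m+1)(Z+2)$, every plan satisfies
$$|g_k(z)|\le V:=3n(m+1)(Z+2).$$
The coefficient $\ell_e$ of $z_e$ in the objective lies in $[0,\omega_e]$.

The next proposition says that a cheap policy corresponds to a small plan. It is the reason that our error is relative to $\mathrm{OPT}$ and not to the volume of demand.

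**Proposition 1.** *Let $\pi$ be a deterministic policy with $Q^j_T\le1$ for all real $j$. There is a plan $z^*$ with $g_k(z^*)\le0$ for all $k$, with $\mathbb E\,\ell(z^*)=C(\pi)$, and with*
$$\mathbb E\sum_e\omega_ez_e^*\le\Gamma\,C(\pi),\qquad\text{where }\Gamma:=6n\beta(m+1).$$

*Proof.* Take $o_t=I_t^+$, $d_t=I_t^-$ and $v^j=Q^j_T$. Let $\alpha^{j,\pm}_J$ be the positive and negative parts of
$$\alpha^j_J=\kappa_J(X^j)-\mathbb E\big[\kappa_J(S)\mid\mathcal G^j_{s_J}\big],$$
which is $\mathcal G^j_{s_J}$-measurable. Since $0\le X^j\le n$ and $|S_t|\le1$, all these variables lie in $[0,Z]$. Clearly $\mathbb E\,\ell(z^*)=C(\pi)$.

For real $j$ we have $\kappa_J(X^j)=0$ when $s_J\le L_j$. Lemma 2(1) then gives $x^j=X^j$, and so $q^j=Q^j$. Under lost sales, $q^1=S-X^2\le\Lambda=Q^1$. Thus $q^j_u\le Q^j_t$ for every $j$ and every $u\le t$, which gives (H) and (P). Constraint (B) says that $-I_t\le I_t^-$.

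To bound the weights, write $X^j=S+I-Y^j$, where $Y^j=\sum_{i<j}Q^i$ is nonnegative and nondecreasing. Because $\kappa_J(X^j)$ is $\mathcal G^j_{s_J}$-measurable,
$$\alpha^j_J=\mathbb E\big[\kappa_J(I)-\kappa_J(Y^j)\mid\mathcal G^j_{s_J}\big].$$
Apply Jensen's inequality, and bound the weight by $|J|$ in the first term and by $c_{j-1}$ in the second. Lemma 2 yields
$$\mathbb E\sum_J\min(|J|,c_{j-1})\,|\alpha^j_J|\le2(m+1)\,\mathbb E\sum_t|I_t|+3(m+1)\,c_{j-1}\mathbb E\,Y^j_T,$$
where the last term is absent for $j=1$.

Now $|I_t|\le\beta G(I_t)$, and $c_{j-1}Y^j_T\le\sum_{i<j}c_iQ^i_T$. So the right side is at most $5\beta(m+1)C(\pi)$. The variables $o$, $d$ and $v$ contribute at most $\beta C(\pi)$. Summing over $j$ completes the proof. ∎

### 3.3. Repairing an infeasible plan

We repair a plan by means of nonnegative *corrections* $\xi_i$. Correction $i$ has a σ-field $\mathcal B_i$ and a price $p_i>0$. In the table, $1\le t\le T$.

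| Correction | Range of indices | σ-field | Price |
|---|---|---|---|
| $\bar o_t$ (extra overage) | both models | $\mathcal F_{T+1}$ | $1$ |
| $\bar d_t$ (extra deficit) | backlog model only | $\mathcal F_{T+1}$ | $1$ |
| $\bar v^j$ (extra purchases) | $j<n$ | $\mathcal F_{T+1}$ | $c_j$ |
| $y^j_t$ (delay) | all $j$, backlog model only | $\mathcal G^j_t$ | $1$ |
| $a^j_t$ (cancellation) | $j\ge2$ | $\mathcal G^j_t$ | $c_{j-1}$ |

A delay lowers the supply in one period, at the risk of a backlog. A cancellation lowers $x^j$ from period $t$ on, at the risk of having to buy the unit from supplier $j-1$. Corrections that do not exist, such as $y^j_0$ or any delay under lost sales, are read as zero in formulas and omitted from sets.

For $0\le u\le u'\le T$, let
$$\mathrm{Sep}(u,u')=\{s_J:\ u'\in J,\ u\notin J\}\ \cup\ \{s_J+|J|:\ u\in J,\ u'\notin J\},$$
where $J$ ranges over $\mathcal J$. This is a subset of $\{u+1,\dots,u'\}$ with at most $2(m+1)$ elements.

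Each constraint $k$ is assigned a set $\mathcal N(k)$ of corrections:

- For (H): $\bar o_t$; the delays $y^j_{u_j}$ for all $j$; and the cancellations $a^j_s$ with $j\ge2$ and $s\in\mathrm{Sep}(u_{j-1},u_j)$.
- For (B): $\bar d_t$.
- For (P): $\bar v^j$ and $y^j_t$.

Every $\mathcal N(k)$ contains a correction whose σ-field is $\mathcal F_{T+1}$, and
$$|\mathcal N(k)|\le f:=4n(m+1).$$

We say that $\xi=(\xi_i)$ *covers* the plan $z$ if each $\xi_i$ is nonnegative and $\mathcal B_i$-measurable, and
$$\sum_{i\in\mathcal N(k)}\xi_i\ge g_k(z)\qquad\text{for all }k\in\mathcal K.\tag{5}$$

**Lemma 3.** *If $\xi$ covers $z$, then formula (6) below defines a policy whose realized cost is at most $\ell(z)+\sum_ip_i\xi_i$.*

*Proof.* Let $A^j_t=\sum_{s\le t}a^j_s$, so that $A^1=0$. Define
$$\tilde x^j_t=x^j_t-\sum_{i\ge j}y^i_t-A^j_t,\qquad \tilde x^j_0=0 .$$
Starting from $X^{n+1}=0$, define for $j=n,\dots,1$
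$$Q^j_t=\max_{0\le s\le t}\big(\tilde x^j_s-X^{j+1}_s\big),\qquad X^j=X^{j+1}+Q^j.\tag{6}$$

*Admissibility.* Each $Q^j$ is nondecreasing and starts at zero, and $Q^j_t$ is $\mathcal G^j_t$-measurable. If $j$ is real and $s\le L_j$, then $\tilde x^j_s\le0\le X^{j+1}_s$. Hence $Q^j_t=0$ for $t\le L_j$. Under lost sales $\tilde x^1=S$, so $Q^1$ is exactly the lost demand $\Lambda$ caused by the real orders. Note also that $X^j\ge\tilde x^j$.

*Holding cost.* We claim that for all $j$ and all $0\le s\le t$,
$$X^j_t-X^j_s\le\max_{s=u_{j-1}\le u_j\le\dots\le u_n\le t}\ \sum_{i=j}^n\big(\tilde x^i_{u_i}-\tilde x^i_{u_{i-1}}\big).\tag{7}$$
We use downward induction on $j$. For $j=n+1$ both sides vanish.

If $Q^j_t=Q^j_s$, then $X^j_t-X^j_s=X^{j+1}_t-X^{j+1}_s$. In this case take $u_j=s$ and apply the inductive hypothesis.

Otherwise the maximum in (6) is attained at some $u\in(s,t]$. Using $X^j_s\ge\tilde x^j_s$, we get
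$$X^j_t-X^j_s\le\big(\tilde x^j_u-\tilde x^j_s\big)+\big(X^{j+1}_t-X^{j+1}_u\big).$$
In this case take $u_j=u$ and apply the inductive hypothesis. This proves (7).

Now take $j=1$ and $s=0$. By (4), the sum in (7) equals
$$\sum_iq^i_{u_i}-\sum_iy^i_{u_i}-\sum_{i\ge2}\big(A^i_{u_i}-A^i_{u_{i-1}}\big).$$
Since $\mathrm{Sep}(u_{i-1},u_i)\subseteq(u_{i-1},u_i]$, condition (5) for (H) bounds this expression by $S_t+o_t+\bar o_t$. Therefore
$$I_t=X^1_t-S_t\le o_t+\bar o_t .$$

*Backlog cost.* Under lost sales $I_t\ge0$. In the backlog model, condition (5) for (B) gives
$$-I_t\le S_t-\tilde x^1_t=S_t-x^1_t+\sum_jy^j_t\le d_t+\bar d_t+\sum_jy^j_t .$$

*Purchase cost.* For $j<n$ and $s\ge1$, condition (5) for (P) gives
$$\tilde x^j_s-X^{j+1}_s\le\tilde x^j_s-\tilde x^{j+1}_s\le q^j_s-y^j_s+A^{j+1}_s\le v^j+\bar v^j+A^{j+1}_T .$$
The right side is nonnegative, so it bounds $Q^j_T$.

Multiply the three bounds by $h$, $b$ and $c_j$ respectively, and sum. Since $h,b\le1$ and $a^{j+1}_t$ has price $c_j$, the lemma follows. ∎

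The sets $\mathcal N(k)$ were chosen so that all constraints involving a given variable can be charged to a few corrections. These corrections are cheap in total, and they are decided with at least as much information as the variable itself.

**Lemma 4.** *For each variable $z_e$ there is a set $\mathcal R(e)$ of corrections such that:*

1. *$\mathcal B_i\supseteq\mathcal A_e$ for all $i\in\mathcal R(e)$;*
2. *$\sum_{i\in\mathcal R(e)}p_i\le4\omega_e$;*
3. *$\mathcal R(e)\cap\mathcal N(k)\neq\emptyset$ whenever $A_{ke}\ne0$.*

*Proof.* For $o_t$, $d_t$ and $v^j$, take $\{\bar o_t\}$, $\{\bar d_t\}$ and $\{\bar v^j\}$ respectively.

By (3) and (4), the variable $\alpha^{j,\pm}_J$ occurs only in the following constraints:

- those of type (H) in which exactly one of $u_{j-1},u_j$ lies in $J$;
- those of type (P) for supplier $j$ or $j-1$, with $t\in J$;
- those of type (B) with $t\in J$, if $j=1$.

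Suppose first that $|J|<c_{j-1}$. This happens only in the backlog model, because under lost sales $c_{j-1}\le b\le1$. Take $\{y^j_t,\,y^{j-1}_t:t\in J\}$ if $j\ge2$, and $\{y^1_t,\,\bar d_t:t\in J\}$ if $j=1$. The total price is at most $2|J|$, and each constraint listed above contains one of these corrections.

Suppose next that $|J|\ge c_{j-1}$, so that $j\ge2$. Take
$$\{a^j_{s_J},\ a^j_{s_J+|J|},\ \bar v^{j-1},\ \bar v^j\},$$
whose total price is at most $4c_{j-1}$. If $u_j\in J$ and $u_{j-1}\notin J$, then $s_J\in\mathrm{Sep}(u_{j-1},u_j)$. If $u_{j-1}\in J$ and $u_j\notin J$, then $s_J+|J|\in\mathrm{Sep}(u_{j-1},u_j)$. The constraints of type (P) contain $\bar v^{j-1}$ or $\bar v^j$.

In both cases, every σ-field involved contains $\mathcal G^j_{s_J}$. ∎

### 3.4. Computing corrections and multipliers

For nonnegative $\mathcal F_{T+1}$-measurable multipliers $\lambda=(\lambda_k)$, define the *load* on correction $i$ by
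$$\rho_i(\lambda)=\frac1{p_i}\,\mathbb E\Big[\sum_{k:\ i\in\mathcal N(k)}\lambda_k\ \Big|\ \mathcal B_i\Big].$$
Let $p_{\min}$ and $p_{\max}$ be the smallest and largest prices of corrections, and put
$$\nu=\frac{\delta}{\sum_ip_i},\qquad P=\lceil\log_2(V/\nu)\rceil,\qquad R=1+\big\lceil\log_2(|\mathcal K|\,p_{\max}/p_{\min})\big\rceil .$$
By Lemma 1, $\min(\delta/T,1/\beta)\le p_i\le T$. Hence $P$ and $R$ are polylogarithmic.

**Lemma 5.** *For every plan $z$, the procedure below produces corrections $\xi$ that cover $z$, and multipliers $\lambda\ge0$, such that*
$$\rho_i(\lambda)\le4P\quad\text{for all }i,\qquad\qquad \mathbb E\sum_ip_i\xi_i\le4f\,\mathbb E\sum_k\lambda_kg_k(z)+\delta .\tag{8}$$

*Proof.* Write $[x]=\min(1,\max(0,x))$. We treat the $P$ scales $\Delta=2^{-l-1}V$, for $l=1,\dots,P$, separately and in parallel. At scale $\Delta$, set
$$\lambda_k^{(0)}=\frac{p_{\min}}{|\mathcal K|}\Big[\frac{g_k(z)}{\Delta}-1\Big],\qquad
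\lambda_k^{(r+1)}=\lambda_k^{(r)}\Big(1+\Big[2-\max_{i\in\mathcal N(k)}\rho_i(\lambda^{(r)})\Big]\Big),$$
and let $\lambda^\Delta=\lambda^{(R)}$. Thus a multiplier doubles while all its loads are at most 1, and it is frozen once one of them reaches 2. Multipliers and loads never decrease with $r$. The output is
$$\lambda=\sum_\Delta\lambda^\Delta,\qquad \xi_i=\nu+\sum_\Delta4\Delta\,\rho_i(\lambda^\Delta).$$
Each $\xi_i$ is $\mathcal B_i$-measurable.

*Loads.* At each scale, the initial loads are at most 1. The event $\{\rho_i(\lambda^{(r)})\ge2\}$ belongs to $\mathcal B_i$. On this event, no $\lambda_k$ with $i\in\mathcal N(k)$ changes, so the load $\rho_i$ does not change. On its complement, the load at most doubles. By induction $\rho_i(\lambda^\Delta)\le4$, and so $\rho_i(\lambda)\le4P$.

*Covering.* If $g_k(z)\le\nu$, then (5) is immediate. Otherwise $2\Delta<g_k(z)\le4\Delta$ for one of the scales. At that scale $\lambda_k^{(0)}=p_{\min}/|\mathcal K|$.

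Suppose that $\rho_i(\lambda^\Delta)\le1$ for every $i\in\mathcal N(k)$. Then $\lambda_k$ doubled in every round, so $\lambda_k^\Delta>p_{\max}$. But some $i\in\mathcal N(k)$ has $\mathcal B_i=\mathcal F_{T+1}$, and for this correction $\lambda_k^\Delta\le p_i\rho_i(\lambda^\Delta)\le p_{\max}$. This is a contradiction. Hence some $i\in\mathcal N(k)$ has load greater than 1, and then $\xi_i\ge4\Delta\ge g_k(z)$.

*Price.* The multiplier $\lambda_k^\Delta$ is positive only where $g_k(z)>\Delta$. Therefore
$$\mathbb E\sum_ip_i\xi_i=\delta+\sum_\Delta4\Delta\,\mathbb E\sum_k|\mathcal N(k)|\,\lambda_k^\Delta\le\delta+4f\,\mathbb E\sum_k\lambda_kg_k(z).\qquad∎$$

The factor $4f$ in (8) will affect only the number of iterations. It does not enter the approximation ratio, because it multiplies terms that are nonpositive at the plan of Proposition 1.

### 3.5. Improving the plan

Define
$$K=1+64fP,\qquad \eta=\frac{\epsilon}{2K\Gamma},\qquad z_0=\frac{\delta}{\sum_e\omega_e},\qquad N=\big\lceil\eta^{-2}\ln(Z/z_0)\big\rceil .$$
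The number $N$ is polylogarithmic. Start from the plan $z^1$ in which every variable equals $z_0$. For $r=1,\dots,N$, perform the following steps.

1. Apply Lemma 5 to $z^r$, obtaining $\xi^r$ and $\lambda^r$.
2. Apply Lemma 3 to $z^r$ and $\xi^r$, obtaining a policy $\pi^r$.
3. For every variable $e$, set
$$\gamma^r_e=\frac1{K\omega_e}\,\mathbb E\Big[\ell_e+4f\sum_k\lambda^r_kA_{ke}\ \Big|\ \mathcal A_e\Big],\qquad z^{r+1}_e=\min\big\{Z,\ z^r_e(1-\eta\gamma^r_e)\big\}.$$

Let $\bar\pi$ be the policy whose orders are the averages of the orders of $\pi^1,\dots,\pi^N$.

**Proposition 2.** $C(\bar\pi)\le(1+\epsilon)\,\mathrm{OPT}+2\delta$.

*Proof.* *The steps are bounded.* By Lemma 4, the tower property and (8),
$$\Big|\mathbb E\Big[\sum_k\lambda^r_kA_{ke}\ \Big|\ \mathcal A_e\Big]\Big|\le\sum_{i\in\mathcal R(e)}p_i\,\mathbb E\big[\rho_i(\lambda^r)\mid\mathcal A_e\big]\le16P\omega_e .$$
Since $0\le\ell_e\le\omega_e$, it follows that $|\gamma^r_e|\le1$. As $\eta\le\frac12$, every $z^r$ is a plan with strictly positive coordinates.

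*Comparison with another policy.* Fix a policy $\pi$ as in Proposition 1, and let $z^*$ be the associated plan. Put
$$\mathcal L^r(z)=\mathbb E\Big[\ell(z)+4f\sum_k\lambda^r_kg_k(z)\Big].$$
Lemmas 3 and 5 give $C(\pi^r)\le\mathcal L^r(z^r)+\delta$. Since $\lambda^r\ge0$ and $g_k(z^*)\le0$, we also have $\mathcal L^r(z^*)\le C(\pi)$.

The functional $\mathcal L^r$ is affine, and $z^r_e-z^*_e$ is $\mathcal A_e$-measurable. Hence
$$C(\pi^r)-C(\pi)\le\delta+K\,\mathbb E\sum_e\omega_e\,\gamma^r_e\,(z^r_e-z^*_e).\tag{9}$$

*Regret of one coordinate.* Fix $e$ and a sample path, and let $\Psi(x)=x-z^*_e\ln x$. This function is nondecreasing for $x\ge z^*_e$, so truncating at $Z\ge z_e^*$ does not increase it. Using $-\ln(1-x)\le x+x^2$ for $|x|\le\frac12$, we obtain
$$\Psi(z^{r+1}_e)-\Psi(z^r_e)\le-\eta\,\gamma^r_e\,(z^r_e-z^*_e)+\eta^2z^*_e .$$
Moreover, $\Psi(z_0)-\Psi(x)\le z_0+z^*_e\ln(Z/z_0)$ for all $x\in(0,Z]$. Sum over $r$, and use $N\eta^2\ge\ln(Z/z_0)\ge1$. This gives
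$$\frac1N\sum_{r=1}^N\gamma^r_e\,(z^r_e-z^*_e)\le\frac{z_0+z^*_e\ln(Z/z_0)}{\eta N}+\eta z^*_e\le\eta z_0+2\eta z^*_e .\tag{10}$$

*Conclusion.* The cost is convex in the orders. Combining (9), (10) and Proposition 1, we get
$$C(\bar\pi)\le\frac1N\sum_rC(\pi^r)\le C(\pi)+\delta+K\eta\delta+2K\eta\Gamma\,C(\pi)\le(1+\epsilon)\,C(\pi)+2\delta .$$
Taking the infimum over $\pi$, as Lemma 1 permits, completes the proof. ∎

### 3.6. Implementation by simulation

A *program with $H$ stages and size $B\ge2$* is a sequence of random vectors $W_0=S,\,W_1,\dots,W_H$. Each vector has at most $B$ coordinates, all lying in $[-B,B]$. Each stage is of one of two types.

- In a *deterministic stage*, $W_{l+1}=\Phi_l(W_l)$. On the cube with sides $[-B,B]$, the map $\Phi_l$ is $B$-Lipschitz in the maximum norm, takes values in a cube with the same sides, and can be evaluated with work $B$.
- In an *averaging stage*, each coordinate is replaced by its conditional expectation given one of $\mathcal F_1,\dots,\mathcal F_{T+1}$. Choosing $\mathcal F_{T+1}$ leaves the coordinate unchanged.

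**Lemma 6.** *Suppose that the last stage of such a program is an averaging stage, and that it conditions a given coordinate on $\mathcal F_t$. For any $\tau\in(0,1)$, this coordinate can be estimated from $(\zeta_1,\dots,\zeta_t)$, with expected absolute error at most $\tau$, using work at most $(B/\tau)^{O(H^2)}$.*

*Proof of Theorem 1.* The construction of $\bar\pi$ is a program with $H=O(NR)$ stages. Two stages compute the conditional expectations in (3). Each of the $N$ iterations then takes $O(R)$ stages, since all scales, constraints and variables are updated in parallel. The vector also carries the running sum of the orders of the policies $\pi^r$.

The logarithm of the dimension is polylogarithmic, since $\log|\mathcal K|=O(n\log T)$. The same holds for the logarithms of all entries and of all constants by which we multiply or divide. The deterministic stages consist of affine maps, maxima, minima and products of two bounded quantities. They are therefore Lipschitz, and we may clip their outputs to the known ranges without changing the program. The $n$ successive reflections in (6) multiply the Lipschitz constant by at most $3^n$. Consequently, both $H$ and $\log B$ are polylogarithmic.

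Append an averaging stage that conditions the order $Q^j_t-Q^j_{t-1}$ of $\bar\pi$ on $\mathcal G^j_t$, for each real $j$ and each $t>L_j$. This stage changes nothing, because $\bar\pi$ is a policy. In period $t-L_j$, estimate that order by Lemma 6, with $\tau=\delta/(4nT^2)$, and order the positive part of the estimate. This defines an admissible randomized policy $\hat\pi$, and the work per order is as claimed.

Changing one order by $x$ changes the holding and shortage costs by at most $3T|x|$, in either model. It changes the purchase cost by at most $T|x|$. There are at most $nT$ orders, so Proposition 2 gives
$$C(\hat\pi)\le C(\bar\pi)+4nT^2\tau\le(1+\epsilon)\,\mathrm{OPT}+3\delta .$$
By Lemma 1, the theorem follows. ∎

## 4. Conclusion

At any fixed service level, multi-sourcing and lost-sales systems can be controlled to within a factor $1+\epsilon$ of optimal in quasi-polynomial time, whatever the lead times, prices and dependence between demands. Neither the pipeline nor the demand history forces an exponential running time. The asymptotic optimality of TBS policies rests on old information becoming useless. The present result also covers the case in which old information remains valuable, and shows that polylogarithmically many levels of look-ahead capture almost all of its value.

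Three questions remain. The first is whether the running time can be made polynomial in $T$ for fixed $\beta$ and $\epsilon$. The second is whether the dependence on $\beta$ can be removed. It enters essentially through Proposition 1, because delays are charged at the larger of the two cost rates while the inventory is controlled only at the smaller one. The third is whether some simple policy, perhaps built on the repair procedure of Sections 3.3 and 3.4, has a constant-factor guarantee under general dependence.

## 5. Technical Appendix

### 5.1. Proof of Lemma 1

Here suppliers are numbered as in Section 2, and $X=\sum_jQ^j$. Multiplying $\epsilon$ and $\delta$ by absolute constants does not affect the form of the work bound. Conditioning on the randomization shows that randomized policies do not lower $\mathrm{OPT}$.

*Bounding the demand.* Choose units so that $\max(b,h)=1$ and $M=1$. Let $S'$ be $S$ clipped to $[-U,U]$, where $U=T/\delta$, and define costs for $S'$ by formulas (1) and (2).

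For fixed orders, the realized cost changes by at most $3T\max_t|S_t-S'_t|$. Since $(x-U)^+\le x^2/U$, the expected cost of every policy changes by at most $3\delta$.

Now measure quantities in units of $U$. Then $|S'_t|\le1$, and the additive tolerance becomes $\delta^2/T$. This changes $\log(T/\delta)$ only by a factor of 2. We rename the new process $S$ and the new tolerance $\delta$.

*Bounding the orders.* Replace each $Q^j_t$ by $\min(Q^j_t,1)$. Whenever this changes $X_t$, the new value is smaller but is still at least $1\ge S_t$. So backlogs and lost sales are unchanged, while holding and purchase costs do not increase.

*Rounding the prices.* Round each positive price up to the nearest number of the form $(\delta/T)(1+\epsilon)^i$, with $i\ge0$ an integer. No policy becomes cheaper. Because $n\le T$ and we may take $Q^j_T\le1$, the optimal cost rises to at most $(1+\epsilon)\mathrm{OPT}+\delta$.

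*Discarding suppliers.* In the backlog model, dropping all orders from supplier $j$ raises the holding and backlog cost by at most $TQ^j_T$. So suppliers with price at least $T$ can be discarded.

Under lost sales, dropping these orders raises $\Lambda_T$ by at most $Q^j_T$. It does not raise the inventory, because
$$I_t=\max_{0\le s\le t}\big(X_t-X_s-S_t+S_s\big).$$
So suppliers with price at least $b$ can be discarded.

Finally, among suppliers with the same rounded price we keep only the fastest, since it can reproduce the deliveries of the others. At most $2+\log_{1+\epsilon}(T^2/\delta)$ suppliers remain. ∎

### 5.2. Proof of Lemma 2

Part 1 follows by telescoping, since $\mu_{\{t\}}(y)=y_t$.

For part 2, fix a length $2^l$. The averaging windows of the intervals of that length are disjoint, so
$$\sum_{|J|=2^l}|J|\,|\mu_J(y)|\le\sum_t|y_t| .$$
Each parent has at most two children, each of half its length. Hence $\sum_{|J|=2^l}|J|\,|\mu_{J^+}(y)|$ obeys the same bound. Summing over the $m+1$ lengths gives the claim.

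For part 3, the windows that define $\mu_J$ and $\mu_{J^+}$ both lie in $(s_J-3|J|,\ s_J]$. By monotonicity,
$$|\kappa_J(y)|\le y_{s_J}-y_{s_J-3|J|}.$$
This bound also holds for $J=[1,2^m]$. For a fixed length, the points $s_J$ are spaced $|J|$ apart, so these bounds sum to at most $3y_T$. Summing over the $m+1$ lengths gives the claim. ∎

### 5.3. Proof of Lemma 6

Fix an integer $n_0\ge1$. We define recursively an estimator $\hat W_l$ of $W_l$, which takes a whole path as input and uses fresh randomness at every call. Set $\hat W_0=S$.

At a deterministic stage, set $\hat W_{l+1}=\Phi_l(\hat W_l)$.

At an averaging stage, consider a coordinate that is conditioned on $\mathcal F_s$. Draw $n_0$ independent paths from the simulator, given the first $s$ entries of the input path. Run $\hat W_l$ on each of them, and average the relevant coordinate. This estimate uses only the first $s$ entries of the input. All estimates remain in $[-B,B]$.

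Let $e_l=\mathbb E\|\hat W_l-W_l\|_\infty$ when the input path has its true law, so that $e_0=0$. At a deterministic stage, $e_{l+1}\le Be_l$.

At an averaging stage, each simulated path again has the true unconditional law. Replacing $\hat W_l$ by $W_l$ on these paths therefore changes the average by at most $e_l$ in expectation. The resulting average of exact values differs from the conditional expectation by at most $B/\sqrt{n_0}$ in expectation. Summing over the coordinates gives
$$e_{l+1}\le Be_l+\frac{B^2}{\sqrt{n_0}} .$$

It follows that $e_H\le HB^{H+1}/\sqrt{n_0}$. This is at most $\tau$ for $n_0=\lceil(HB^{H+1}/\tau)^2\rceil$.

Each call makes at most $Bn_0$ recursive calls and performs $O(Bn_0)$ other units of work. The total work is therefore $(Bn_0)^{O(H)}=(B/\tau)^{O(H^2)}$. The estimate of the given final coordinate uses only $(\zeta_1,\dots,\zeta_t)$, as required. ∎
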